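\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\LieF}{\mathrm{Lie}_F}
\newcommand{\LieFpf}{\mathrm{Lie}^{\mathrm{pf}}_F}
\newcommand{\LieFpr}{\mathrm{Lie}^{\mathrm{pr}}_F}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\loc}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
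\newtheorem{expl}[defi]{Example}
\newtheorem{noth}[defi]{}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{thm}[defi]{Theorem}

\begin{document}

\begin{center}
{\bf\Large The Indecomposable Summands of Lie Modules}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We parametrize the indecomposable direct summands of the Lie module $\LieF(n)$ of the symmetric group, for every $n$ and in every characteristic $p>0$. The labels are the pairs $(k,\lambda)$, where $\lambda$ is a $p$-regular partition of $n/p^k$ outside a short explicit list. The summand labelled $(k,\lambda)$ has a semiregular elementary abelian vertex of order $p^k$, its source is the affine Steinberg module, and its multiplicity is the rank of the Dynkin--Specht--Wever element on the simple module $D^\lambda$. Moreover, $\LieF(n)$ is an endo-$p$-permutation module, and is induced from an explicit module for the product of an affine group and a cyclic group. Its projective-free part is indecomposable only for $n\in\{p,2p,3p\}$ and for $(p,n)=(2,8)$, and makes up an exponentially small proportion of its dimension. This answers the questions of Bryant--Danz--Erdmann--M\"uller and proves a conjecture of Bryant--Lim--Tan.

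\smallskip
\noindent
{\bf Keywords:} Lie module, vertex, source, endo-permutation module, partition complex, Steinberg module

\noindent
{\bf MR Subject Classification:} 20C20, 20C30, 17B01, 05E18
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $F$ be an algebraically closed field of characteristic $p>0$. The multilinear elements of the free Lie algebra over $F$ on $n$ generators form a module of dimension $(n-1)!$ for the symmetric group $\SG_n$, called the Lie module. It is isomorphic to the left ideal $\LieF(n):=F\SG_n\omega_n$, where
$$\omega_n:=(1-c_2)(1-c_3)\cdots(1-c_n),\qquad c_i:=(i,i-1,\ldots,1),$$
is the Dynkin--Specht--Wever element, and $\omega_1:=1$. Our subject is the decomposition of this module into indecomposable summands.

\begin{noth}
Write $\LieF(n)=\LieFpr(n)\oplus\LieFpf(n)$, with the first summand projective and the second projective-free. The second is non-zero exactly when $p\mid n$. If $n=pm$ with $p\nmid m$, then Erdmann--Schocker \cite{ES} match the indecomposable summands of $\LieFpf(n)$ with those of $\LieF(m)$. In the same case Lim--Tan \cite{LT} determine vertices and sources, and show that $\LieF(n)$ is an endo-$p$-permutation module. For general $n$, the complexity of $\LieF(n)$ was found by Cohen--Hemmer--Nakano \cite{CHN}.

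The closest predecessor of this paper is the work of Bryant--Danz--Erdmann--M\"uller \cite{BDEM}. Their reduction theorem bounds the vertices and sources occurring in $\LieF(n)$ in terms of those occurring in the modules $\LieF(p^d)$ with $p^d\mid n$. By computer they show that $\LieFpf(8)$, for $p=2$, and $\LieFpf(9)$, for $p=3$, are indecomposable, with regular elementary abelian vertices and endo-permutation sources. It follows that vertices are elementary abelian and sources are endo-permutation modules if $p=2$ and $16\nmid n$, or $p=3$ and $27\nmid n$. They ask whether $\LieFpf(p^d)$ is always indecomposable, whether its vertices and sources always have this form, and which element of the Dade group arises.
\end{noth}

\begin{noth}
We treat all $n$ and $p$ at once. For $k\geq 0$ and a $p$-regular partition $\lambda$ of $m$ we construct an indecomposable $F\SG_{mp^k}$-module $Y(k,\lambda)$. Its vertex is an elementary abelian group of order $p^k$ acting semiregularly. Its source is the affine Steinberg module $X_k$, that is, the top homology of the poset of proper affine subspaces of $\mathbb{F}_p^k$. This is an endo-permutation module of dimension $\prod_{i=1}^k(p^i-1)$, and we compute its class in the Dade group. Our main result, Theorem~\ref{thm:main}, says that $\LieF(n)$ is an endo-$p$-permutation module and that
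$$\LieF(n)\cong\bigoplus_{p^k\mid n}\ \bigoplus_{\lambda}\ \dim(\omega_{n/p^k}D^\lambda)\cdot Y(k,\lambda),$$
where $D^\lambda$ runs through the simple $F\SG_{n/p^k}$-modules.

Klyachko \cite{Kl} showed that, for $p\nmid n$, the Lie module is induced from a faithful linear character of the group generated by an $n$-cycle. Theorem~\ref{thm:induced} extends this to all degrees: if $n=mp^d$ with $p\nmid m$, then
$$\LieF(n)\cong\ind_{\AGL_d(p)\times\langle c_m\rangle}^{\SG_n}\big((X_d\otimes\St_d)\boxtimes\zeta\big),$$
where $\St_d$ is the Steinberg module and $\zeta$ is a faithful linear character.
\end{noth}

\begin{noth}
To know which of the $Y(k,\lambda)$ really occur, one has to find the simple modules annihilated by $\omega_m$. In characteristic $0$ this was done in \cite{Kl}. Bryant--Johnson \cite{BJ} proved a modular analogue for degrees $m$ not of the form $p^a$ or $2p^a$, and Erdmann--Johnson \cite{EJ} obtained further results for two-part partitions. Theorem~\ref{thm:klyachko} gives the answer for every $m$. As a consequence, $\LieFpf(p^d)$ is indecomposable only if $p^d\in\{p,4,8,9\}$. So the first question of \cite{BDEM} has a negative answer in every case not covered there.

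Bryant--Lim--Tan \cite{BLT} proved that $\dim\LieFpr(n)/\dim\LieF(n)$ tends to $1$ as $n$ grows through the integers that are not powers of $p$, and conjectured that this restriction is unnecessary. Theorem~\ref{thm:size} proves the conjecture, with an exponentially small error term that is uniform in $p$.

Two things are not achieved here. We do not determine the dimensions of the modules $Y(k,\lambda)$. Also, the ranks $\dim(\omega_mD^\lambda)$ are given by character formulae if $p\nmid m$ \cite{DE}, or if $D^\lambda$ lies outside the principal block \cite{BE}, but we have no such formula in the remaining cases.
\end{noth}

\begin{noth}
Our method is to apply the Brauer construction to the cochain complex of the partition poset. The fixed points of $p$-groups on this poset were determined by Arone--Dwyer--Lesh \cite{ADL} and Arone--Brantner \cite{AB}; affine groups and Steinberg modules already appear in this context in work of Arone--Dwyer \cite{AD}. Each fixed point set has cohomology in at most one degree. Yal\c{c}\i n \cite{Ya} showed that spaces with this property give rise to endo-permutation modules, and Miller \cite{Mi} characterized Rickard's endosplit $p$-permutation resolutions \cite{Ri} by the same condition. We combine these ideas with the Puig correspondence.

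Section~\ref{sec:pre} fixes notation and states the results we quote. Section~\ref{sec:bal} deals with the relevant class of complexes and with the modules $X_k$. The two structure theorems are proved in Section~\ref{sec:dec}. In Section~\ref{sec:mult} we decide which multiplicities vanish, and in Section~\ref{sec:size} we estimate the dimension of $\LieFpf(n)$.
\end{noth}

\section{Prerequisites}\label{sec:pre}

\begin{noth}\label{noth:general}
{\bf Generalities.}\,
Modules for finite groups are finite-dimensional left modules over $F$, and $\boxtimes$ denotes the outer tensor product. Permutations are composed from right to left. We use the notation of \cite{J} for Specht modules $S^\lambda$ and simple modules $D^\lambda$, and write $P^\lambda$ for the projective cover of $D^\lambda$. All complexes are bounded, and cohomological degree $i$ is regarded as homological degree $-i$.

A module $M$ is an {\it endo-$p$-permutation module} if $\End_F(M)$ is a $p$-permutation module; for $p$-groups these are the endo-permutation modules. We write the Dade group additively. For these notions, and for vertices and sources, see \cite{Th}.
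\end{noth}

\begin{noth}\label{noth:brauer}
{\bf Brauer quotients.}\,
Let $Q$ be a $p$-subgroup of a finite group $G$, and let $\overline{N}:=N_G(Q)/Q$. The Brauer quotient of an $FG$-module $U$ is an $F\overline{N}$-module $U(Q)$, and we write $\Br_Q\colon U^Q\to U(Q)$ for the natural map.

\medskip
(a)\, If $Q$ permutes a basis of $U$, then the fixed basis vectors yield a basis of $U(Q)$. Hence, on $p$-permutation modules, the Brauer construction commutes with tensor products and duals, and $\End_F(U)(Q)\cong\End_F(U(Q))$ as algebras. If $K\leq G$ and $U$ is a $p$-permutation $FK$-module, then
\begin{equation}\label{equ:brind}
(\ind_K^G U)(Q)\cong\bigoplus_{gK,\ Q\leq{}^gK}({}^gU)(Q),
\end{equation}
with $N_G(Q)$ permuting the summands as it permutes the cosets. A homomorphism of $p$-permutation modules is split injective if it is injective on all Brauer quotients, and likewise for surjectivity; see \cite[Prop.~5.8.11]{Li}.

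\medskip
(b)\, Let $A=\End_F(M)$ for an $FG$-module $M$, and let $A_Q^G$ be the image of the relative trace map $A^Q\to A^G$, an ideal of $A^G$. Then $\Br_Q(A_Q^G)=A(Q)_1^{\overline{N}}$. For a primitive idempotent $e\in A^G$, the module $eM$ has vertex $Q$ if and only if $e\in A_Q^G$ and $\Br_Q(e)\neq 0$; see \cite[\S\S 11, 18]{Th}.
\end{noth}

\begin{noth}\label{noth:subgroups}
{\bf Some subgroups.}\,
Let $E$ be an elementary abelian group of order $p^k$. We abbreviate $\GL_k:=\GL(E)$ and $\AGL_k:=E\rtimes\GL_k$. If $n=mp^k$, where $p$ may divide $m$, then we let $\SG_n$ act on $E\times\{1,\ldots,m\}$. The translations by elements of $E$ form a subgroup $E_k$, and we get
$$E_k\ \leq\ K_k:=\AGL_k\times\SG_m\ \leq\ N_k:=N_{\SG_n}(E_k)=E^m\rtimes(\GL_k\times\SG_m).$$
Thus $K_k/E_k=\GL_k\times\SG_m$ is a complement to the normal $p$-subgroup $E^m/E_k$ of $N_k/E_k$. Every semiregular elementary abelian subgroup of $\SG_n$ of order $p^k$ is conjugate to $E_k$.

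The Steinberg module $\St_k$ of $\GL_k$ is simple, projective and self-dual, of dimension $p^{k(k-1)/2}$. Suppose that $E=Q\times E'$ with $|Q|=p^j$, and let $\Gamma$ be the stabilizer of $Q$ in $\GL_k$. Then
\begin{equation}\label{equ:steinberg}
\res^{\GL_k}_\Gamma(\St_k)\cong\ind_{\GL(Q)\times\GL(E')}^\Gamma(\St_j\boxtimes\St_{k-j}),
\end{equation}
since both sides are projective and have the same character \cite[Prop.~6.3.3]{Ca}.
\end{noth}

\begin{noth}\label{noth:posets}
{\bf Some posets.}\,
For a finite $G$-poset $\mathcal{P}$, let $\widetilde{C}_*(\mathcal{P})$ and $\widetilde{C}^*(\mathcal{P})$ be the augmented chain and cochain complexes of its order complex, with coefficients in $F$. They consist of permutation modules, and their Brauer quotients at $Q$ are $\widetilde{C}_*(\mathcal{P}^Q)$ and $\widetilde{C}^*(\mathcal{P}^Q)$. The empty poset has reduced homology $F$ in degree $-1$.

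\medskip
(a)\, The poset $\mathcal{B}_n$ of non-empty proper subsets of $\{1,\ldots,n\}$ is an $(n-2)$-sphere, whose reduced homology is the sign module $\sgn$. If $Q\leq\SG_n$ has $m$ orbits, then $\mathcal{B}_n^Q\cong\mathcal{B}_m$.

\medskip
(b)\, For $E$ as above, let $\mathcal{C}(E)$ be the $\AGL_k$-poset of cosets of proper subgroups of $E$. Its reduced homology is concentrated in degree $k-1$, and the {\it affine Steinberg module}
$$X_k:=\widetilde{H}_{k-1}(\mathcal{C}(E))$$
has dimension $\prod_{i=1}^k(p^i-1)$; see \cite[Chap.~1]{Lu}. For $Q\leq E$ we have $\mathcal{C}(E)^Q\cong\mathcal{C}(E/Q)$.

\medskip
(c)\, For $n\geq 2$, let $\Pi_n$ be the poset of set partitions of $\{1,\ldots,n\}$ other than the finest and the coarsest one. Its reduced cohomology is concentrated in degree $n-3$. Let $\mathcal{H}_n:=\widetilde{H}^{n-3}(\Pi_n)$ and $\mathcal{H}_1:=F$. Then
\begin{equation}\label{equ:barcelo}
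\mathcal{H}_n\otimes\sgn\cong\LieF(n).
\end{equation}
This holds already over $\mathbb{Z}$; see \cite{Ba,Ro}.
\end{noth}

\begin{thm}[\cite{ADL}, \cite{AB}]\label{thm:fixed}
Let $n\geq 2$, and let $Q$ be a $p$-subgroup of $\SG_n$. Unless $Q$ is elementary abelian and semiregular, $\Pi_n^Q$ is contractible. If $n=mp^k$, then the reduced cohomology of $\Pi_n^{E_k}$ is concentrated in degree $m+k-3$, where it is isomorphic to the $F[N_k/E_k]$-module
$$\ind_{K_k/E_k}^{N_k/E_k}(\St_k\boxtimes\mathcal{H}_m).$$
\end{thm}

In \cite[Sect.~1]{AB} the second assertion is stated as an $N_k$-equivariant homotopy equivalence, between $\Pi_n^{E_k}$ and the pointed space induced from the smash product of the unreduced suspensions of the Tits building of $\GL_k$ and of $\Pi_m$. We have merely passed to cohomology.

\begin{noth}\label{noth:powers}
{\bf Lie powers.}\,
(a)\, Let $V=F^n$, and let $L(V)=\bigoplus_{r\geq 1}L^r(V)$ be the free Lie algebra on $V$. For $r\leq n$, the Schur functor $\W$ sends a homogeneous polynomial $\GL(V)$-module of degree $r$ to its $(1^r)$-weight space, an $F\SG_r$-module. It is exact, it turns tensor products into induced outer tensor products, and $\W(L^r(V))=\LieF(r)$.

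A module of degree $r\leq n$ is {\it of tensor type} if it is a direct sum of summands of $V^{\otimes r}$. Such modules are injective in the category of polynomial modules of degree $r$, and $\W$ sends them to projective modules; see \cite[Chap.~6]{Gr} and \cite{DE}. If $p\nmid s$, then $L^s(U)$ is a summand of $U^{\otimes s}$ for every module $U$, because $\omega_s^2=s\omega_s$.

\medskip
(b)\, By the Shirshov--Witt Theorem \cite[Chap.~2]{Re}, a graded subalgebra $\mathfrak{g}$ of $L(V)$ is the free Lie algebra on any graded complement of $[\mathfrak{g},\mathfrak{g}]$ in $\mathfrak{g}$.

\medskip
(c)\, We need three results of Klyachko \cite{Kl}; see also \cite[Chap.~8]{Re} and \cite{DE}. The ordinary character of the Lie module of $\SG_m$ is induced from any faithful linear character $\zeta$ of $\langle c_m\rangle$. If $p\nmid m$, then $\LieF(m)\cong\ind_{\langle c_m\rangle}^{\SG_m}(\zeta)$. For $m\geq 3$, the only irreducible characters missing from the ordinary Lie character are those labelled by $(m)$, $(1^m)$, $(2,2)$ and $(2,2,2)$.
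\end{noth}

\section{Balanced Complexes}\label{sec:bal}

All the resolutions we shall meet have their local homology in the same degrees. This allows us to compare the summands of different modules.

\begin{defi}
A complex $C$ of $p$-permutation $FG$-modules is {\it balanced} if, for every subgroup $Q\leq G$ of $p$-power order $p^j$, the homology of $C(Q)$ vanishes outside degree $-j$. We then write $C\loc{Q}:=H_{-j}(C(Q))$, a module for $N_G(Q)/Q$.
\end{defi}

In particular, the homology of $C$ itself is concentrated in degree $0$. The first paragraph of the next proof follows \cite[Sect.~3]{Mi}. The rest is the Puig correspondence \cite[\S 19]{Th}, with the multiplicity module made explicit.

\begin{prop}\label{prop:balanced}
Let $C$ be a balanced complex, let $M:=H_0(C)$, and let $Q\leq G$ be a $p$-subgroup.

{\rm (a)}\, $M$ is an endo-$p$-permutation module.

{\rm (b)}\, There is a multiplicity-preserving bijection $Y\mapsto Y\loc{Q}$ between the isomorphism classes of indecomposable summands of $M$ with vertex $Q$ and those of the indecomposable projective summands of $C\loc{Q}$.

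{\rm (c)}\, Let $C'$ also be balanced, and let $Y$ and $Y'$ be indecomposable summands of $M$ and $H_0(C')$, respectively, with vertex $Q$. Then $Y\cong Y'$ if and only if $Y\loc{Q}\cong Y'\loc{Q}$.
\end{prop}

\begin{proof}
Consider the complex $\mathcal{A}:=\End_F(C)\cong C\otimes C^*$. By the K\"unneth formula, each of its Brauer quotients $\mathcal{A}(R)\cong\End_F(C(R))$ has homology only in degree $0$. If the highest non-zero term of $\mathcal{A}$ lies in positive degree, then the differential leaving it is split injective by \ref{noth:brauer}(a), and a contractible summand can be removed. The dual argument applies to the lowest term. So $\mathcal{A}$ is the direct sum of a contractible complex and of $A:=H_0(\mathcal{A})=\End_F(M)$, placed in degree $0$. This proves (a).

Since $\mathcal{A}$ is split, taking its cycles or homology commutes with taking fixed points or Brauer quotients. Hence
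$$A(Q)\cong H_0(\mathcal{A}(Q))\cong\End_F(C\loc{Q})=:\overline{A}.$$
Explicitly, every element of $A^Q$ is induced by a $Q$-equivariant chain map $f\colon C\to C$, and is sent to the map that $f(Q)$ induces on homology. Thus we have an isomorphism of $\overline{N}$-algebras, where $\overline{N}=N_G(Q)/Q$. Let $\beta\colon A^Q\to\overline{A}$ be its composite with $\Br_Q$. For a primitive idempotent $e\in A^G$ put $(eM)\loc{Q}:=\beta(e)\,C\loc{Q}$. A decomposition of $M$ into indecomposable summands then gives a direct sum decomposition of $C\loc{Q}$.

Suppose that $eM$ and $e'M$ have vertex $Q$. Then $0\neq\beta(e)\in\overline{A}_1^{\overline{N}}$, so $(eM)\loc{Q}$ is non-zero and projective, by Higman's Criterion. Moreover, $eA^Ge'=eA_Q^Ge'$, so \ref{noth:brauer}(b) gives
$$\beta(eA^Ge')=\beta(e)\,\overline{A}^{\overline{N}}\beta(e').$$
For $e=e'$, this shows that the endomorphism algebra of $(eM)\loc{Q}$ is a quotient of the local algebra $eA^Ge$, so $(eM)\loc{Q}$ is indecomposable. In general, $eM\cong e'M$ if and only if $eA^Ge'A^Ge$ contains a unit of $eA^Ge$. A surjection of local algebras preserves and reflects units, so this happens if and only if $(eM)\loc{Q}\cong(e'M)\loc{Q}$.

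Conversely, suppose that $e$ is primitive and that $(eM)\loc{Q}$ has a non-zero projective summand. Then $\beta(eA_Q^Ge)=\beta(e)\overline{A}_1^{\overline{N}}\beta(e)$ contains a non-zero idempotent. So the ideal $eA_Q^Ge$ of $eA^Ge$ is not nilpotent, and hence contains $e$. As $\beta(e)\neq 0$, the module $eM$ has vertex $Q$. This proves (b). Part (c) follows by applying the above to the balanced complex $C\oplus C'$.
\end{proof}

\begin{noth}\label{noth:Z}
{\bf The affine Steinberg module.}\,
Let $E$ be elementary abelian of order $p^k$. Let $Z_k$ be the complex $\widetilde{C}_*(\mathcal{C}(E))$ of $F\AGL_k$-modules, shifted so that $H_0(Z_k)=X_k$. By \ref{noth:posets}(b), if $Q\leq E$ has order $p^j$, then $Z_k(Q)$ has homology only in degree $-j$, and this is the affine Steinberg module $X_{k-j}$ of $E/Q$. In particular, the restriction of $Z_k$ to $E$ is balanced.
\end{noth}

\begin{prop}\label{prop:source}
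The restriction of $X_k$ to $E$ is an indecomposable endo-permutation module with vertex $E$. Its class in the Dade group of $E$ is
$$\sum_{R<E}n_R\cdot\big[\Inf_{E/R}^E(\Omega(F))\big],\qquad\text{where}\quad n_R:=\prod_{i=1}^{r-1}(1-p^i)\quad\text{for}\quad |E:R|=p^r.$$
\end{prop}

\begin{proof}
We first show that $X_k$ has no non-zero free $FE$-summand if $k\geq 1$. A maximal chain in $\mathcal{C}(E)$ consists of the cosets $xR_0\subset\cdots\subset xR_{k-1}$, for a point $x\in E$ and a complete flag $1=R_0<\cdots<R_k=E$. So an element of $X_k$ is a function $z(x,R_\bullet)$. The cycle condition at the faces obtained by omitting $xR_0$ says that, for each flag, $z(-,R_\bullet)$ sums to zero over every coset of $R_1$. Hence it sums to zero over $E$. This means that $\sum_{g\in E}g$ annihilates $X_k$, as required.

Applying this to the groups $E/Q$, we see that $Z_k\loc{Q}$ is projective-free for $Q<E$, while $Z_k\loc{E}=F$. The first assertion now follows from Proposition~\ref{prop:balanced}.

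For $R<E$ let $T_R$ be the augmentation complex $F[E/R]\to F$, in degrees $1$ and $0$. Its homology is $\Inf_{E/R}^E(\Omega(F))$. The homology of $T_R(Q)$ lies in degree $1$ if $Q\leq R$, and in degree $0$ otherwise. Let $T:=\bigotimes_{R<E}T_R^{\otimes n_R}$, where negative powers are powers of the dual. Then $T(Q)$ has homology only in degree $\sum_{Q\leq R<E}n_R$, and we claim that this degree is $\rk(E/Q)$.

By M\"obius inversion in the subgroup lattice, the claim is equivalent to
$$n_R=\sum_{i=0}^r(-1)^ip^{\binom{i}{2}}\binom{r}{i}_{\!p}\,(r-i)\qquad\text{for}\quad |E:R|=p^r>1.$$
By the Gaussian binomial theorem, the right-hand side is $rf(1)-f'(1)$, where $f(t)=\prod_{i=0}^{r-1}(1-p^it)$. This is indeed $n_R$.

So $T$ becomes balanced after a shift by $-k$, and then $T\loc{E}=F$. By Proposition~\ref{prop:balanced}(c), the homology of $T$ has $X_k$ as its unique summand with vertex $E$. This gives the stated class.
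\end{proof}

For $p=2$ and $k=2,3$ the dimensions are $3$ and $21$, and $n_R=-1,3$ for $r=2,3$. For $p=3$ and $k=2$ the dimension is $16$, and $n_R=1,-2$ for $r=1,2$. These are the values computed in \cite[Sect.~4]{BDEM} for the sources of $\LieFpf(4)$, $\LieFpf(8)$ and $\LieFpf(9)$.

\section{A Decomposition Theorem}\label{sec:dec}

We now construct balanced resolutions of the Lie module and of certain induced modules, and compare them.

\begin{noth}\label{noth:functors}
{\bf Two constructions.}\,
Let $n=mp^k$, and keep the notation of \ref{noth:subgroups}. For an $F\SG_m$-module $U$ we define
\begin{align*}
\Phi_k(U)&:=\ind_{K_k/E_k}^{N_k/E_k}(\St_k\boxtimes U),\\
I_k(U)&:=\ind_{K_k}^{\SG_n}\big((X_k\otimes\St_k)\boxtimes U\big).
\end{align*}
In the second line $\St_k$ is inflated to $\AGL_k$. Note that $\Phi_0(U)=I_0(U)=U$.
\end{noth}

\begin{lemma}\label{lemma:Phi}
The modules $\Phi_k(P^\lambda)$, for the $p$-regular partitions $\lambda$ of $m$, are projective, indecomposable and pairwise non-isomorphic. If $U$ is projective-free, then so is $\Phi_k(U)$.
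\end{lemma}

\begin{proof}
The modules $\St_k\boxtimes P^\lambda$ are projective, indecomposable and pairwise non-isomorphic. If $U$ is projective-free, then so is $\St_k\boxtimes U$, as one sees by restricting to $\SG_m$. Now take coinvariants under the normal $p$-subgroup $E^m/E_k$. This additive functor sends $\Phi_k(U)$ to $\St_k\boxtimes U$, non-zero modules to non-zero modules, and projective modules to projective modules. All assertions follow.
\end{proof}

\begin{prop}\label{prop:J}
Let $n=mp^k$, and let $P$ be a projective $F\SG_m$-module. There is a balanced complex $J$ of $F\SG_n$-modules with $H_0(J)\cong I_k(P)$ and
$$J\loc{E_j}\cong\Phi_j(I_{k-j}(P))\qquad\text{for}\quad 0\leq j\leq k.$$
Moreover, $J\loc{Q}=0$ unless $Q$ is conjugate to one of $E_0,\ldots,E_k$.
\end{prop}

\begin{proof}
Write $K:=K_k$ and $E:=E_k$, and let
$$J':=Z_k\otimes(\St_k\boxtimes P),\qquad J:=\ind_K^{\SG_n}(J').$$
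The module $\St_k\boxtimes P$ is inflated from a projective $F[K/E]$-module. So it is a $p$-permutation module, whose Brauer quotient vanishes at every $p$-subgroup of $K$ not contained in $E$. By \ref{noth:Z}, the complex $J'$ is therefore balanced. By (\ref{equ:brind}) so is $J$, and $J\loc{Q}=0$ unless $Q$ is conjugate to a subgroup of $E$.

Now let $E=Q\times E'$ with $|Q|=p^j$. We identify $E\times\{1,\ldots,m\}$ with $Q\times(E'\times\{1,\ldots,m\})$. Then $Q=E_j$ and $K_j/Q=\GL(Q)\times\SG_{n/p^j}$. All subgroups of $E$ of order $p^j$ are conjugate in $K$. So only the cosets $gK$ with $g\in N_j$ contribute to (\ref{equ:brind}), and
$$J\loc{Q}\cong\ind_{N_K(Q)/Q}^{N_j/Q}(J'\loc{Q}).$$
Here $N_K(Q)=(E\rtimes\Gamma)\times\SG_m$, with $\Gamma$ as in (\ref{equ:steinberg}), and
$$J'\loc{Q}=(X_{k-j}\otimes\res_\Gamma\St_k)\boxtimes P,$$
where $E\rtimes\Gamma$ acts on $X_{k-j}$ through $\AGL(E/Q)$. By (\ref{equ:steinberg}) and the tensor identity, $J'\loc{Q}$ is induced from the module
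$$\St_j\boxtimes(X_{k-j}\otimes\St_{k-j})\boxtimes P$$
for the subgroup $\GL(Q)\times\AGL(E')\times\SG_m$. This subgroup also lies in $K_j/Q$, and induction to $K_j/Q$ gives $\St_j\boxtimes I_{k-j}(P)$. Inducing further to $N_j/Q$ gives $\Phi_j(I_{k-j}(P))$.
\end{proof}

\begin{noth}\label{noth:Y}
{\bf The modules $Y(k,\lambda)$.}\,
Let $\lambda$ be a $p$-regular partition of $m$, and let $n=mp^k$. Apply Proposition~\ref{prop:J} with $P=P^\lambda$. Then $J\loc{E_k}\cong\Phi_k(P^\lambda)$ is indecomposable and projective. So, by Proposition~\ref{prop:balanced}, the module $I_k(P^\lambda)$ has exactly one indecomposable summand with vertex $E_k$. We denote it by $Y(k,\lambda)$. Thus
\begin{equation}\label{equ:Y}
Y(k,\lambda)\loc{E_k}\cong\Phi_k(P^\lambda),
\end{equation}
and $Y(0,\lambda)=P^\lambda$. These modules are pairwise non-isomorphic, by Lemma~\ref{lemma:Phi} and Proposition~\ref{prop:balanced}(c).

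Since $\St_k\boxtimes P^\lambda$ is a summand of $\ind_{E_k}^{K_k}(F)$, the module $Y(k,\lambda)$ is a summand of $\ind_{E_k}^{\SG_n}(X_k)$. Hence, by Proposition~\ref{prop:source}, $X_k$ is an $E_k$-source of $Y(k,\lambda)$.
\end{noth}

\begin{prop}\label{prop:C}
There is a balanced complex $C$ of $F\SG_n$-modules with $H_0(C)\cong\LieF(n)$ and
$$C\loc{E_k}\cong\Phi_k(\LieF(n/p^k))\qquad\text{whenever}\quad p^k\mid n.$$
Moreover, $C\loc{Q}=0$ unless $Q$ is conjugate to one of these groups $E_k$.
\end{prop}

\begin{proof}
We may assume that $n\geq 2$. Let $C$ be the complex $\widetilde{C}^*(\Pi_n)\otimes\widetilde{C}_*(\mathcal{B}_n)$, with all degrees lowered by $1$. Up to this shift, $C(Q)=\widetilde{C}^*(\Pi_n^Q)\otimes\widetilde{C}_*(\mathcal{B}_n^Q)$. By Theorem~\ref{thm:fixed}, this is acyclic unless $Q$ is conjugate to some $E_k$.

Let $n=mp^k$. Then $\mathcal{B}_n^{E_k}\cong\mathcal{B}_m$, and $N_k$ acts on it through its quotient $\SG_m$. So $C(E_k)$ has homology only in degree
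$$-(m+k-3)+(m-2)-1=-k.$$
This homology is $\Phi_k(\mathcal{H}_m)\otimes\sgn\cong\Phi_k(\mathcal{H}_m\otimes\sgn)$, where $\sgn$ is the sign module of $\SG_m$. By (\ref{equ:barcelo}) it is $\Phi_k(\LieF(m))$. The case $k=0$ gives $H_0(C)\cong\LieF(n)$.
\end{proof}

\begin{lemma}\label{lemma:rank}
For a $p$-regular partition $\lambda$ of $m$, the multiplicity of $P^\lambda$ as a direct summand of $\LieF(m)$ is
$$a_\lambda:=\dim(\omega_mD^\lambda).$$
\end{lemma}

\begin{proof}
We compute in two ways the dimension of the space of homomorphisms $F\SG_m\omega_m\to D^\lambda$ that factor through a projective module. As projective modules are injective, these are the maps that extend to $F\SG_m$. So they are the maps given by $\omega_m\mapsto\omega_mv$, for $v\in D^\lambda$, and the dimension is $a_\lambda$.

On the other hand, a non-zero map $\LieFpf(m)\to D^\lambda$ cannot factor through a projective module. For it would lift to a map to $P^\lambda$, which would be surjective and hence split. So the space in question is $\Hom_{F\SG_m}(\LieFpr(m),D^\lambda)$, whose dimension is the multiplicity of $P^\lambda$.
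\end{proof}

We are ready for the main result.

\begin{thm}\label{thm:main}
Let $n\geq 1$, and let $p^d$ be the largest power of $p$ dividing $n$. Then $\LieF(n)$ is an endo-$p$-permutation module, and
$$\LieF(n)\cong\bigoplus_{k=0}^d\ \bigoplus_\lambda\ a_\lambda\cdot Y(k,\lambda),$$
where $\lambda$ runs through the $p$-regular partitions of $n/p^k$, and $a_\lambda=\dim(\omega_{n/p^k}D^\lambda)$. The modules $Y(k,\lambda)$ are indecomposable and pairwise non-isomorphic, and $Y(k,\lambda)$ has vertex $E_k$ and source $X_k$.

In particular, the indecomposable summands of $\LieF(n)$ with vertices of order $p^k$ correspond bijectively, with multiplicities, to the indecomposable projective summands of $\LieF(n/p^k)$.
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:balanced} to the complex $C$ of Proposition~\ref{prop:C}. It shows that $\LieF(n)$ is an endo-$p$-permutation module, and that each indecomposable summand has one of the groups $E_k$ as a vertex. By Lemmas~\ref{lemma:Phi} and~\ref{lemma:rank}, the module $C\loc{E_k}$ is the direct sum of $\bigoplus_\lambda a_\lambda\Phi_k(P^\lambda)$ and a projective-free module. In view of (\ref{equ:Y}) and Proposition~\ref{prop:balanced}(b),(c), the summands with vertex $E_k$ therefore add up to $\bigoplus_\lambda a_\lambda Y(k,\lambda)$. The other assertions were proved in \ref{noth:Y}.
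\end{proof}

The same comparison describes the whole Lie module in closed form. For $d=1$ and up to projective summands, such a description is contained in \cite{LT}.

\begin{thm}\label{thm:induced}
Let $n=mp^d$ with $p\nmid m$, and let $\zeta$ be a faithful one-dimensional $F\langle c_m\rangle$-module. Then
$$\LieF(n)\cong\ind_{\AGL_d\times\langle c_m\rangle}^{\SG_n}\big((X_d\otimes\St_d)\boxtimes\zeta\big).$$
\end{thm}

\begin{proof}
The module $P:=\LieF(m)$ is projective, and by \ref{noth:powers}(c) the right-hand side is $I_d(P)$. We argue by induction on $d$, the case $d=0$ being clear. Let $J$ and $C$ be the complexes of Propositions~\ref{prop:J} and~\ref{prop:C}. For $1\leq j\leq d$ the inductive hypothesis gives
$$J\loc{E_j}\cong\Phi_j(I_{d-j}(P))\cong\Phi_j(\LieF(n/p^j))\cong C\loc{E_j}.$$
So, by Proposition~\ref{prop:balanced}, the projective-free parts of $I_d(P)$ and $\LieF(n)$ are isomorphic. Projective modules are determined by their Brauer characters. It therefore remains to show that $I_d(P)$ and $\LieF(n)$ have the same Brauer character.

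Let $g\neq 1$ be a $p$-regular element of $\AGL_d$. Every $g$-stable affine subspace $S$ of $E$ contains a fixed point of $g$, namely the barycentre of an orbit. So the set $S_0$ of all fixed points of $g$ belongs to $\mathcal{C}(E)^g$, and the inclusions $S\supseteq S\cap S_0\subseteq S_0$ contract this poset. By the Hopf trace formula, the Brauer character of $X_d$ vanishes at $g$. As $\dim(X_d\otimes\St_d)=|\GL_d|$, the Brauer character of $X_d\otimes\St_d$ is $p^{-d}$ times that of the regular $F\AGL_d$-module.

Hence the Brauer character of $I_d(P)$ is $p^{-d}$ times that induced from a faithful linear character of a semiregular cyclic subgroup of $\SG_n$ of order $m$. By \ref{noth:powers}(c) the same is true of $\LieF(n)$, the subgroup being generated by $c_n^{p^d}$.
\end{proof}

\section{The Multiplicities}\label{sec:mult}

Call a simple $F\SG_m$-module $D$ {\it visible} if $\omega_mD\neq 0$. By Lemma~\ref{lemma:rank}, this means that its projective cover is a summand of $\LieF(m)$. In this section we find all visible modules. The proof does not use \cite{BJ} or \cite{EJ}, but the next two lemmas overlap with results there.

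\begin{lemma}\label{lemma:natural}
Let $m\geq 4$. Then $D^{(m-1,1)}$ is visible if and only if $m$ is not a power of $p$, and $D^{(m-1,1)}\otimes\sgn$ is visible if and only if $m/2$ is not a power of $p$.
\end{lemma}

\begin{proof}
Simple $F\SG_m$-modules are self-dual, so we may replace $\omega_m$ by $\omega':=(1-c_m^{-1})\cdots(1-c_2^{-1})$. Identify the natural permutation module $M$ with the space of polynomials in $x$ of degree less than $m$, via $e_i=x^{i-1}$. Then $c_i^{-1}$ acts as multiplication by $x$ on polynomials of degree less than $i-1$. Let $S\subset M$ be spanned by the differences $e_a-e_b$, and let $h:=1+x+\cdots+x^{m-1}$. Then $D^{(m-1,1)}=S/(S\cap Fh)$.

The operator $1-c_2^{-1}$ has image spanned by $1-x$, and maps $e_1-e_3$ to $1-x$. So $\omega'S$ is spanned by $(1-x)^{m-1}$. This lies in $Fh$ if and only if $(1-x)^m=1-x^m$, that is, if and only if $m$ is a power of $p$. This also settles the second assertion for $p=2$.

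Let $p$ be odd. On $M\otimes\sgn$, the element $1-c_i^{-1}$ acts as $1+(-1)^ic_i^{-1}$ does on $M$. The operator $(1-c_3^{-1})(1+c_2^{-1})$ on $M$ has image spanned by $1-x^2$, and maps $e_1-e_4$ to $1-x^2$. So $\omega'(S\otimes\sgn)$ is spanned by $f:=\prod_{i=2}^m(1+(-1)^ix)$. If $m$ is odd, then $f$ is a polynomial in $x^2$, and $f\notin Fh$. If $m$ is even, then $f\in Fh$ if and only if $(1-x^2)^{m/2}=1-x^m$, that is, if and only if $m/2$ is a power of $p$.
\end{proof}

\begin{lemma}\label{lemma:coprime}
Let $p\nmid m$, and let $D$ be a simple $F\SG_m$-module.

{\rm (a)}\, If $m>1$ is a power of a prime $\ell$, then $D$ is visible if and only if $c_m^{m/\ell}$ acts non-trivially on $D$.

{\rm (b)}\, If $m\geq 5$, $m\neq 6$ and $\dim D>1$, then $D$ is visible.
\end{lemma}

\begin{proof}
By \ref{noth:powers}(c), $D$ is visible if and only if $c:=c_m$ has an eigenvalue of order $m$ on $D$. This gives (a). In (b), the group $\SG_m$ acts faithfully on $D$. So, by (a), we may assume that $m=\ell s$, where $\ell$ is an odd prime, $s\geq 2$ and $(\ell,s)\neq(3,2)$.

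Write $c^s=g_1\cdots g_s$, where the $g_i$ are disjoint $\ell$-cycles, permuted cyclically by $c$. Identify the characters of $\langle g_1,\ldots,g_s\rangle$ with the vectors in $\mathbb{F}_\ell^s$. The set of characters occurring in $D$ contains a non-zero vector. It is stable under permuting the coordinates, and under multiplying any one coordinate by a non-zero scalar.

We claim that it contains a non-constant vector $\chi$ whose coordinate sum is non-zero. If a non-zero vector with some zero coordinate occurs, then it suffices to rescale one coordinate. Otherwise all vectors without zero coordinates occur. For $\ell\geq 5$ we then take $(1,\ldots,1,y)$ with $y\notin\{0,1,1-s\}$. For $\ell=3$ we take $(1,\ldots,1,2)$ or $(1,\ldots,1,2,2)$.

Reorder $\chi$ so that equal entries are adjacent. Then its $s$ cyclic shifts are distinct. So a $\chi$-eigenvector generates an $F\langle c\rangle$-module that is induced from a faithful character of $\langle c^s\rangle$. This character extends to a faithful character of $\langle c\rangle$, which therefore occurs in $D$.
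\end{proof}

To reach the degrees divisible by $p$, we bracket two Lie powers of degrees prime to $p$. The isomorphism in the next proof is well known; compare \cite{SV}.

\begin{lemma}\label{lemma:bracket}
Let $m=i+j$ with $2\leq j<i$, and let $V=F^m$. Let $U$ be a $\GL(V)$-submodule of $L^i(V)$ that meets the subalgebra generated by $L^j(V)$ in zero. Let $D$ be a simple $F\SG_m$-module whose restriction to $\SG_i\times\SG_j$ has a composition factor $D^\mu\boxtimes D^\nu$, where $P^\mu$ is a summand of $\W(U)$ and $D^\nu$ is visible. Then $D$ is visible.
\end{lemma}

\begin{proof}
Let $\mathfrak{g}$ be the subalgebra generated by $L^j(V)\oplus U$. By the hypothesis on $U$, this space is a complement of $[\mathfrak{g},\mathfrak{g}]$ in $\mathfrak{g}$. So it generates $\mathfrak{g}$ freely, and $[U,L^j(V)]\cong U\otimes L^j(V)$. Applying $\W$, we see that the projective module $\ind_{\SG_i\times\SG_j}^{\SG_m}(P^\mu\boxtimes P^\nu)$ embeds into $\LieF(m)$, and hence is a summand of it. By Frobenius reciprocity, it maps onto $D$.
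\end{proof}

\begin{lemma}\label{lemma:threecycles}
Let $m\geq 7$, and let $D$ be a simple $F\SG_m$-module with $\dim D>1$. Suppose that, for every $3$-cycle $s$, the space $(1-s)D$ is fixed pointwise by all even permutations disjoint from $s$. Then $D$ is isomorphic to $D^{(m-1,1)}$ or to $D^{(m-1,1)}\otimes\sgn$.
\end{lemma}

\begin{proof}
The non-zero space $(1-(1,2,3))D$ is a module for $\Sym\{4,\ldots,m\}$ on which the even permutations act trivially. After tensoring $D$ with $\sgn$ if necessary, we may assume that it contains a non-zero fixed vector. Let $r$ be minimal such that $\Sym\{r+1,\ldots,m\}$ fixes a non-zero vector $v\in D$. Then $1\leq r\leq 3$. Put $s:=(r,r+1,r+2)$ and
$$w:=(1-s)v=v-(r,r+1)v.$$
By minimality, $w\neq 0$. The vector $w$ is fixed by $\Sym\{r+2,\ldots,m\}$, and by all even permutations disjoint from $s$. Since $m\geq r+4$, these generate the pointwise stabilizer of $r$ and $r+1$.

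So we may define $w_{ab}:=\pi w$, where $\pi$ is any permutation with $\pi(r)=a$ and $\pi(r+1)=b$. From $(r,r+1)w=-w$ and $(1+s+s^2)w=0$ we get $w_{ab}=-w_{ba}$ and $w_{ab}+w_{bc}+w_{ca}=0$. Hence $e_a-e_b\mapsto w_{ab}$ defines a non-zero homomorphism $S^{(m-1,1)}\to D$, and $D\cong D^{(m-1,1)}$.
\end{proof}

For $m\leq 2$, the only invisible module is the trivial $F\SG_2$-module. In the other degrees we have the following.

\begin{thm}\label{thm:klyachko}
Let $m\geq 3$, and let $D$ be a simple $F\SG_m$-module. Then $\omega_mD=0$ if and only if one of the following holds:

{\rm (a)}\, $\dim D=1$;

{\rm (b)}\, $m=p^a$ with $a\geq 1$, and $D\cong D^{(m-1,1)}$;

{\rm (c)}\, $m=2p^a$ with $a\geq 1$, and $D\cong D^{(m-1,1)}\otimes\sgn$;

{\rm (d)}\, $m=4$ and $D$ is a composition factor of $S^{(2,2)}$, or $m=6$ and $D$ is a composition factor of $S^{(2,2,2)}$.
\end{thm}

\begin{proof}
The factor $1-c_3$ of $\omega_m$ annihilates the modules in (a). For (b) and (c) use Lemma~\ref{lemma:natural}; if $m=p=3$, then (b) is part of (a). Over $\mathbb{Q}$, the rank of the idempotent $\omega_m/m$ on $S^\mu$ is the multiplicity of the character of $S^\mu$ in the Lie character. So, by \ref{noth:powers}(c), $\omega_m$ annihilates the Specht modules in (d), over $\mathbb{Q}$ and hence over $F$. It remains to show that all other simple modules are visible.

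\medskip
{\it Step 1: $m\geq 7$.} If $p\nmid m$, we use Lemma~\ref{lemma:coprime}(b). So let $p\mid m$, and let $D$ be invisible with $\dim D>1$. Let $j$ be the least prime not dividing $m$, and let $i:=m-j$. Since $\varphi(m)>2$, we have $j<m/2$, and it follows that $i\geq 5$. Both $i$ and $j$ are prime to $m$, and hence to $p$. Also $i\neq 6$, since otherwise $m$ would be odd, giving $j=2$ and $m=8$. As $j\nmid i$, Lemma~\ref{lemma:bracket} applies with $U=L^i(V)$.

Let $g$ be a $j$-cycle in the factor $\SG_j$ of $\SG_i\times\SG_j$. Let $D'\boxtimes D''$ be a composition factor of the restriction of $D$ with $(1-g)D''\neq 0$. Then $D''$ is visible by Lemma~\ref{lemma:coprime}(a). So $D'$ is invisible by Lemma~\ref{lemma:bracket}, and $\dim D'=1$ by Lemma~\ref{lemma:coprime}(b).

Since $g$ has order prime to $p$, it follows that all composition factors of the $F\SG_i$-module $(1-g)D$ are one-dimensional. The alternating group of degree $i$ is perfect, so it acts trivially on $(1-g)D$. By conjugation, $(1-g)(1-s)D=0$ whenever $s$ is a $3$-cycle and $g$ is a $j$-cycle disjoint from it. The $j$-cycles disjoint from $s$ generate a group containing all even permutations disjoint from $s$. So Lemma~\ref{lemma:threecycles} applies, and by Lemma~\ref{lemma:natural} we are in case (b) or (c).

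\medskip
{\it Step 2: $3\leq m\leq 6$.} A projective simple module forms a block by itself, so its multiplicity in $\LieF(m)$ can be read off from the ordinary Lie character. Such modules are therefore covered by \ref{noth:powers}(c). Lemmas~\ref{lemma:natural} and~\ref{lemma:coprime} cover the modules $D^{(m-1,1)}$ and $D^{(m-1,1)}\otimes\sgn$ for $m\geq 4$, and the case $m=5\neq p$. By the decomposition matrices in \cite[App.]{J}, only three simple modules outside the list (a)--(d) remain, all for $m=6$. They are the two modules of dimension $8$ for $p=5$, and $D^{(4,1,1)}$ for $p=3$.

Let $p=5$. The two modules are composition factors of $S^{(4,2)}$ and $S^{(2,2,1,1)}$, respectively, and in each case the other factor is one-dimensional. The idempotent $\omega_6/6$ is $5$-integral and is non-zero on both Specht modules, by \ref{noth:powers}(c). So it is non-zero on both modules of dimension $8$.

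Let $p=3$. The restriction of $D^{(5,1)}$ to $\SG_4\times\SG_2$ has composition factors $S^{(3,1)}\boxtimes F$ and $F\boxtimes\sgn$. So $D^{(4,1,1)}\cong\Lambda^2D^{(5,1)}$ has the factor $S^{(3,1)}\boxtimes\sgn$. The submodule $[L^2(V),L^2(V)]\cong\Lambda^2(\Lambda^2V)$ of $L^4(V)$ is of tensor type, and so has a complement $U$. Now $\LieF(4)\cong S^{(3,1)}\oplus S^{(2,1,1)}$ is a sum of two projective simple modules, and $\W(\Lambda^2(\Lambda^2V))\cong S^{(2,1,1)}$. Hence $\W(U)\cong S^{(3,1)}$, and Lemma~\ref{lemma:bracket} shows that $D^{(4,1,1)}$ is visible.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:klyachko} together list the isomorphism types of indecomposable summands of every Lie module. We record two consequences.

\begin{cor}\label{cor:indec}
{\rm (a)}\, Let $n=mp^k$. Then $E_k$ is a vertex of some indecomposable summand of $\LieF(n)$ if and only if $(p,m)\notin\{(2,2),(2,4),(3,3)\}$. If $m=1$, then there is exactly one such summand.

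{\rm (b)}\, The module $\LieFpf(n)$ is indecomposable if and only if $n\in\{p,2p,3p\}$ or $(p,n)=(2,8)$. In particular, $\LieFpf(p^d)$ is indecomposable if and only if $p^d\in\{p,4,8,9\}$.
\end{cor}

\begin{proof}
Let $\alpha(m)$ be the sum of the $a_\lambda$ over the $p$-regular partitions $\lambda$ of $m$. For the three listed pairs there are no visible modules, so $\alpha(m)=0$. In the other cases with $m\leq 3$, the module $\LieF(m)$ is simple and projective, so $\alpha(m)=1$. For $m=4$ and $p$ odd we have $\alpha(m)=2$.

For $m\geq 5$ we have $\alpha(m)\geq 2$, by Theorem~\ref{thm:klyachko}. Indeed, if $p$ is odd, then there are at least five simple modules, at most three of them invisible. If $p=2$ and $m=5$, then there are three, one of them invisible. If $p=2$ and $m\geq 6$, then there are at least four, at most two of them invisible.

Part (a) now follows from Theorem~\ref{thm:main}. By the same theorem, $\LieFpf(pm)$ has $\alpha(m)+\alpha(m/p)+\cdots$ indecomposable summands, where only integral arguments count. This number is $1$ if $m\leq 3$ or $(p,m)=(2,4)$, and is at least $2$ otherwise.
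\end{proof}

\begin{expl}
Let $p=2$. By the data in \cite[Sect.~4]{BDEM},
$$\LieFpr(8)\cong 2\cdot P^{(6,2)}\oplus P^{(5,3)}\oplus 4\cdot P^{(4,3,1)}\oplus 8\cdot P^{(5,2,1)},$$
the last term being the part of dimension $1024$ outside the principal block. Hence $\LieFpf(16)$ has sixteen indecomposable summands:
$$Y(4,(1))\oplus 2\cdot Y(1,(6,2))\oplus Y(1,(5,3))\oplus 4\cdot Y(1,(4,3,1))\oplus 8\cdot Y(1,(5,2,1)).$$
The first has a regular vertex of order $16$ and a source of dimension $315$. The others have vertices of order $2$ and trivial sources.
\end{expl}

\section{The Size of the Projective-Free Part}\label{sec:size}

Although $\LieFpf(n)$ usually has many summands, it is small. We show this by means of a subalgebra of the free Lie algebra whose free generators are of tensor type. Subalgebras of this kind go back to Selick--Wu \cite{SW}, Bryant--Schocker \cite{BS} and Li--Lei--Wu \cite{LLW}. The one used here is chosen so that its size can be computed exactly.

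\begin{noth}\label{noth:delta}
{\bf Generating series and elimination.}\,
Fix $n\geq 2$ and $V=F^n$. Throughout this section, components of degree greater than $n$ are ignored.

\medskip
(a)\, For a graded module $U=\bigoplus_{r\geq 1}U_r$, with $U_r$ polynomial of degree $r$, let
$$\delta(U):=\sum_r\dim\W(U_r)\,\frac{t^r}{r!}\pmod{t^{n+1}}.$$
This depends only on the dimensions of the weight spaces of $U$, and is multiplicative on tensor products. Since $\dim\LieF(s)=(s-1)!$, we have $\delta(L^s(U))=\delta(U)^s/s$. Hence $\delta(L(U))=-\log(1-\delta(U))$.

\medskip
(b)\, Let $U=\bigoplus_rU_r$ be as in (a). For a word $w=r_1\cdots r_l$ in positive integers, put $|w|:=r_1+\cdots+r_l$ and $U_w:=U_{r_1}\otimes\cdots\otimes U_{r_l}$. Lazard elimination \cite[Chap.~0]{Re} gives a module isomorphism $L(A\oplus B)\cong L(A)\oplus L(\bigoplus_{i\geq 0}B\otimes A^{\otimes i})$. Applying it repeatedly yields the algebraic Hilton--Milnor decomposition
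\begin{equation}\label{equ:HM}
L(U)\cong\bigoplus_w\ \bigoplus_{s\geq 1}L^s(U_w)
\end{equation}
of graded modules, where $w$ runs through the Lyndon words; see \cite[Chaps.~4, 5]{Re} and \cite{LLW}.
\end{noth}

\begin{noth}\label{noth:b}
{\bf A subalgebra.}\,
(a)\, Let $L':=\bigoplus_{r\geq 2}L^r(V)$. By \ref{noth:powers}(b), this is a free Lie algebra on a set of weight vectors. As $\delta(L')=-\log(1-t)-t$, the series of $L'/[L',L']$ is
$$u(t):=1-(1-t)e^t=\sum_{r\geq 2}(r-1)\frac{t^r}{r!}.$$
Let $u_0(t)$ be the sum of those terms of $u(t)$ for which $p\mid r$.

Let $\mathfrak{b}$ be the subalgebra generated by all $L^r(V)$ with $r\geq 2$ and $p\nmid r$. It is an ideal of $L'$, because bracketing with an element of degree divisible by $p$ preserves the span of these Lie powers. Consider the retraction of $L'$ that kills the free generators of degree prime to $p$ and fixes the others. Its kernel is the ideal generated by the former, and so lies in $\mathfrak{b}$. Its image lies in degrees divisible by $p$, so its kernel contains $\mathfrak{b}$. Thus the kernel is $\mathfrak{b}$, and
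\begin{equation}\label{equ:quot}
\delta(L'/\mathfrak{b})=-\log(1-u_0(t)).
\end{equation}

\medskip
(b)\, We claim that $\mathfrak{b}$ is the free Lie algebra on a graded submodule $U=\bigoplus_{r\geq 2}U_r$ with every $U_r$ of tensor type. By \ref{noth:powers}(b), it suffices to find complements $U_r$ of tensor type to $[\mathfrak{b},\mathfrak{b}]_r$ in $\mathfrak{b}_r$. We do so by induction on $r$.

If $p\mid r$, we take $U_r=0$. If $p\nmid r$, then $\mathfrak{b}_r=L^r(V)$ is of tensor type. Its submodule $[\mathfrak{b},\mathfrak{b}]_r$ is the component of degree $r$ of $L(U_2\oplus\cdots\oplus U_{r-1})$. By (\ref{equ:HM}), this is a sum of modules $L^s(U_w)$ with $s\mid r$. So it is of tensor type, hence injective, and it has a complement as required.

\medskip
(c)\, From $\delta(\mathfrak{b})=-\log(1-u)+\log(1-u_0)$ we obtain
$$\delta(U)=q(t)=\sum_{r\geq 2}q_rt^r,\qquad\text{where}\quad q:=\frac{u-u_0}{1-u_0}.$$
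The power series $q$ does not depend on $n$. Since $U_r\subseteq L^r(V)$, we have $0\leq q_r\leq 1/r\leq 1/2$ for all $r\geq 2$.
\end{noth}

\begin{thm}\label{thm:size}
For every prime $p$ and every $n\geq 2$,
$$\frac{\dim\LieFpf(n)}{\dim\LieF(n)}\leq n\,(2+\log n)\,(1.05)^{-n/2}.$$
In particular, $\dim\LieFpr(n)/\dim\LieF(n)\to 1$ as $n\to\infty$ through all natural numbers.
\end{thm}

\begin{proof}
For a word $w=r_1\cdots r_l$ put $q_w:=q_{r_1}\cdots q_{r_l}$. In the decomposition (\ref{equ:HM}) of $\mathfrak{b}_n$, the terms with $s=1$ are of tensor type. So they give a projective submodule, and thus a summand, of $\LieF(n)$. By (\ref{equ:quot}), it follows that
\begin{equation}\label{equ:bound}
\frac{\dim\LieFpf(n)}{n!}\leq[t^n]\big(-\log(1-u_0(t))\big)+\sum_{s\mid n,\ s\geq 2}\ \frac{1}{s}\sum_{|w|=n/s}q_w^s,
\end{equation}
where we may let $w$ run through all words.

Let $\rho:=1.05$. Then $u(\rho)<1.143$. The series $u-u_0$ contains at least one of the terms $t^2/2$ and $t^3/3$, and both exceed $0.385$ at $t=\rho$. Hence
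$$u_0(\rho)<0.76\qquad\text{and}\qquad q(\rho)=1+\frac{u(\rho)-1}{1-u_0(\rho)}<2.$$
The series $-\log(1-u_0)$ has non-negative coefficients, and its value at $\rho$ is less than $2$. So the first term in (\ref{equ:bound}) is at most $2\rho^{-n}$.

Next let $b_l:=\sum_{|w|=l}q_w^2$, so that $b_0=1$ and $b_l=\sum_rq_r^2\,b_{l-r}$ for $l\geq 1$. As $\sum_rq_r^2\rho^r\leq q(\rho)/2<1$, induction gives $b_l\leq\rho^{-l}$. For $s\geq 2$ this implies
$$\sum_{|w|=n/s}q_w^s\leq(b_{n/s})^{s/2}\leq\rho^{-n/2}.$$
So the right-hand side of (\ref{equ:bound}) is at most $(2+\log n)\rho^{-n/2}$. Since $\dim\LieF(n)=n!/n$, the theorem follows.
\end{proof}

\end{document}
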